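\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Non-matrix identities of restricted enveloping algebras]
{A short proof of Usefi's theorem on non-matrix identities of restricted enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usefi characterized the restricted Lie superalgebras $L$ for which $u(L)$ satisfies a non-matrix polynomial identity. Both directions of his proof rest on Petrogradsky's classification of the PI-algebras $u(L)$. We give a short proof from textbook facts, with no structure theory of $L$. Both implications that end in a nil ideal of bounded index follow from one criterion for associative algebras. The criterion comes from Kemer's symmetric identity, which we deduce from the Pl\"ucker relations.
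\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field of characteristic $p>2$, and associative algebras are unital $\F$-algebras. A polynomial identity is \emph{non-matrix} if $M_2(\F)$ does not satisfy it. Let $L=L_0\oplus L_1$ be a restricted Lie superalgebra with bracket $(\,,\,)$; for $p=3$ we include the usual axiom $((y,y),y)=0$ for $y\in L_1$. For subspaces $U,V$, we write $(U,V)$ for the span of their brackets. We regard $L$ as a subspace of its restricted enveloping algebra $u(L)$. Thus $x^{[p]}=x^p$ and $(x,y)=xy-yx$ for $x\in L_0$, $y\in L$, while $(y,z)=yz+zy$ for $y,z\in L_1$.

Call a subset $X$ of an associative algebra \emph{bounded} if there is an $s$ with $x^s=0$ for all $x\in X$. For ideals this means ``nil of bounded index''. For subsets of $L_0$ it means ``$p$-nilpotent''.

\begin{theorem}[Usefi \cite{U13}]
Let $\F$ be perfect, and let $M$ be the span of all $y\in L_1$ such that $(y,y)$ is $p$-nilpotent. The following are equivalent.
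\begin{enumerate}
\item $u(L)$ satisfies a non-matrix polynomial identity.
\item $u(L)$ satisfies a polynomial identity, $(L_0,L_0)$ and $(M,L_1)$ are $p$-nilpotent, $\dim L_1/M\le 1$, and $(L_1,L_0)\subseteq M$.
\item The commutator ideal of $u(L)$ is nil of bounded index.
\end{enumerate}
The implications $(2)\Rightarrow(3)\Leftrightarrow(1)$ hold without assuming that $\F$ is perfect.
\end{theorem}

\subsection*{Previous work}
Riley and Wilson \cite{RW} treated restricted Lie algebras. The only proof of the full theorem that I know is that of \cite{U13}. In both directions it uses Petrogradsky's classification \cite{P} of the $L$ for which $u(L)$ is PI. For $(1)\Rightarrow(2)$ it also uses a result of \cite{RW}, a reduction to solvable $L$, and an induction on the derived length. For $(2)\Rightarrow(3)$ it passes through five successive quotients of $L$. These require nilpotency of augmentation ideals, an embedding of $u(L)$ into matrices over a smaller enveloping algebra, and the theorems of Levitzki and Shirshov.

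For general associative algebras in characteristic $p$, Kemer proved that every PI-algebra satisfies a symmetric identity \cite{K93}; see also \cite[\S4]{BR} on proofs of the related Capelli identity. He also proved that the radical of a relatively free algebra of a non-matrix variety is nil of bounded index \cite{K96}. As noted in \cite{U09}, this gives $(1)\Rightarrow(3)$. Samoilov obtained further bounded-index theorems \cite{S08,S09}.

\subsection*{What is new}
The contribution is the proof, which assumes none of the results just listed.
\begin{itemize}
\item Petrogradsky's classification is eliminated, and so are Shirshov's theorem, the induction on derived length, and the chain of quotients.
\item Both $(1)\Rightarrow(3)$ and $(2)\Rightarrow(3)$ are single applications of Lemma~\ref{crit}.
\item Kemer's symmetric identity, the one input to Lemma~\ref{crit}, gets a half-page proof (Lemma~\ref{sym}). The point is that the monomials of degree $p^a-1$ in a Grassmann algebra satisfy the Pl\"ucker relations. I have not found this argument in the literature.
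\item In $(3)\Rightarrow(2)$ we keep Usefi's idea of applying the PBW theorem to a quadratic relation. Using one exponent for all pairs gives both the dimension bound and the uniform bound on $(M,L_1)$.
\end{itemize}

\section{Textbook facts}

We use the PBW theorem \cite{BMPZ}: the ordered monomials in a homogeneous basis of $L$, with exponents less than $p$ on even elements and at most $1$ on odd elements, form a basis of $u(L)$. We also use the following four facts, all valid in every characteristic.

\smallskip
\noindent\textbf{Posner's theorem} \cite[\S1.11]{GZ}. A prime algebra satisfying an identity $f\ne0$ embeds in a matrix algebra $M_r(K)$ that also satisfies $f$, where $K\supseteq\F$ is a field and $r\le\deg f$. (The central localization is central simple and satisfies $f$. If its center is finite, it is already a matrix algebra. Otherwise $f$ survives extension to a splitting field.)

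\smallskip
\noindent\textbf{Engel's theorem}, in Jacobson's form \cite[Ch.~II, \S2]{J}. Let $W\subseteq M_r(K)$ be a set of nilpotent matrices such that, for all $a,b\in W$, at least one of $ab\pm ba$ lies in $W$. Then every product of $r$ elements of the span of $W$ is zero.

\smallskip
\noindent\textbf{Regev's theorem} \cite[\S4.2]{GZ}. A tensor product of two PI-algebras is PI.

\smallskip
\noindent\textbf{The Pl\"ucker relations} \cite[\S8.1]{F}. Let $(t_{ai})$ be an $m\times n$ matrix of commuting indeterminates. For a sequence $I=(i_1,\dots,i_m)$, let $[I]$ be the determinant of the columns $i_1,\dots,i_m$. The commutative algebra $P$ generated by these minors has the following defining relations: $[I]$ is alternating in $I$, and for all $I,J$ and $1\le r\le m$,
\begin{equation}\tag{Pl}\label{pl}
[I][J]=\sum [I'][J'] .
\end{equation}
The sum has $\binom mr$ terms, obtained by choosing $r$ positions in $I$ and interchanging their entries, in order, with the first $r$ entries of $J$.\footnote{Here is why these relations suffice over any field. Write all brackets with increasing indices. If in $[I_1]\cdots[I_k]$ the $r$th entry of $I_c$ exceeds that of $I_{c+1}$, apply \eqref{pl} to this pair. Every nonzero resulting term has larger weight $\sum_c c\sum_{i\in I_c}2^i$. So the process ends in products with $I_1\le\dots\le I_k$ entrywise. These are linearly independent, since their lexicographic leading terms (the products of the main diagonals) are distinct.}

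\section{Two lemmas on PI-algebras}

For an algebra $R$, let $R^\N$ be the algebra of all sequences in $R$. It satisfies the same identities as $R$. Let $G$ be the Grassmann algebra on $\theta_1,\theta_2,\dots$, and put
\[
s_n=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(n)},
\qquad
e_n=\sum_{\sigma\in S_n}x_{\sigma(1)}\cdots x_{\sigma(n)} .
\]

\begin{lemma}[Kemer \cite{K93}]\label{sym}
Every PI-algebra $A$ over $\F$ satisfies $e_n=0$ for some $n$.
\end{lemma}

\begin{proof}
It suffices to show that every PI-algebra satisfies some $s_n=0$. Indeed, $G$ satisfies $[[x,y],z]=0$, so $A\otimes G$ is PI by Regev's theorem, and
\[
s_n(x_1\otimes\theta_1,\dots,x_n\otimes\theta_n)=e_n(x_1,\dots,x_n)\otimes\theta_1\cdots\theta_n .
\]

The algebra $B=A\otimes\F[t_{ai}:a,i\ge1]$ satisfies the multilinear identities of $A$, so it satisfies a nonzero identity of some degree $d$. Choose $m>d^2$ such that $m+1$ is a power of $p$. Being alternating, $s_m$ vanishes on matrices of size at most $d$, hence on all prime quotients of $B^\N$. Its values on $B^\N$ therefore lie in the prime radical and are nilpotent. Any sequence of values on $B$ is a value on $B^\N$, so $B$ satisfies $s_m^k=0$ for some $k$.

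Put $n=mk$ and let $x_1,\dots,x_n\in A$. Evaluating $s_m^k$ at the elements $\sum_{i=1}^n x_i\otimes t_{ai}$, for $1\le a\le m$, gives
\begin{equation}\tag{$*$}\label{am}
\Bigl(\sum_{I=(i_1<\dots<i_m)}s_m(x_{i_1},\dots,x_{i_m})\otimes[I]\Bigr)^{k}=0
\qquad\text{in }A\otimes P .
\end{equation}

The elements $\theta_I=\theta_{i_1}\cdots\theta_{i_m}$ are alternating in $I$, and they commute because $m$ is even. They also satisfy \eqref{pl}. Indeed, each term $\theta_{I'}\theta_{J'}$ arises from $\theta_I\theta_J$ by $r$ transpositions, so it equals $(-1)^r\theta_I\theta_J$. Moreover $(-1)^r\binom mr=1$ in $\F$, since $(1-t)^m=(1-t^{m+1})/(1-t)$. Hence $[I]\mapsto\theta_I$ defines a homomorphism $P\to G$.

This homomorphism sends the sum in \eqref{am} to $z^m$, where $z=\sum_{i=1}^n x_i\otimes\theta_i$. Thus
\[
0=z^{mk}=s_n(x_1,\dots,x_n)\otimes\theta_1\cdots\theta_n . \qedhere
\]
\end{proof}

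The identity $s_m^k=0$ and the use of direct powers are due to Amitsur \cite{A}, and the element $z$ to Rosset \cite{R}. The choice of $m$ was suggested by James's criterion for a Specht module to contain the trivial module \cite[24.4]{Ja}. The next proof begins with the classical argument that elements of the prime radical are strongly nilpotent.

\begin{lemma}\label{crit}
Let $R$ be a PI-algebra over $\F$ and let $X\subseteq R$. If $X^\N$ lies in every prime ideal of $R^\N$, then the ideal of $R$ generated by $X$ is bounded.
\end{lemma}

\begin{proof}
Put $X_0=X$ and $X_{j+1}=\{xrx: x\in X_j,\ r\in R\}$. Let $I_j$ be the ideal generated by $X_j$.

We claim that some $I_j$ is zero. Otherwise, for each $l\in\N$ we can choose a sequence $x_{l,0},x_{l,1},\dots$ with
\[
x_{l,0}\in X,\qquad x_{l,j+1}\in x_{l,j}Rx_{l,j},\qquad x_{l,l}\neq0 .
\]
The elements $\xi_j=(x_{l,j})_{l\in\N}$ of $R^\N$ are nonzero, and $\xi_{j+1}\in\xi_jR^\N\xi_j$. By Zorn's lemma, take an ideal of $R^\N$ maximal among those containing no $\xi_j$. It is prime: any two strictly larger ideals contain a common $\xi_j$, so their product contains $\xi_{j+1}$. But it omits $\xi_0\in X^\N$, a contradiction.

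By Lemma~\ref{sym}, $R$ satisfies some $e_n=0$. Let $j$ be arbitrary, and write $z\in I_j$ as a finite sum of elements $z_i=a_ix_ib_i$ with $x_i\in X_j$ and $a_i,b_i\in R$. Since $z_iRz_i\subseteq I_{j+1}$, every term of $z^n$ with a repeated index lies in $I_{j+1}$. Hence
\[
z^n\equiv\sum_{i_1<\dots<i_n}e_n(z_{i_1},\dots,z_{i_n})=0 \pmod{I_{j+1}} .
\]
Thus $z^{n^j}\in I_j$ for all $z\in I_0$ and all $j$, and the claim finishes the proof.
\end{proof}

\section{Proof of the theorem}

Let $R=u(L)$ and let $C$ be its commutator ideal.

\subsection*{$(3)\Rightarrow(1)$}
The algebra $R$ satisfies $[x,y]^s=0$ for some $s$. This identity is non-matrix, since $\operatorname{diag}(1,-1)$ is a commutator in $M_2(\F)$.

\subsection*{$(1)\Rightarrow(3)$}
The prime quotients of $R^\N$ satisfy a non-matrix identity, so they are commutative by Posner's theorem. Apply Lemma~\ref{crit} to $X=\{[a,b]:a,b\in R\}$.

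\subsection*{$(2)\Rightarrow(3)$}
Put $V_1=(L_0,L_0)$, $V_2=(M,L_1)$, $V_3=M$ and $V=V_1+V_2+V_3$. The spaces $V_1$ and $V_2$ are bounded by hypothesis. So is $V_3$, because $y^2=\frac12(y,y)\in V_2$ for $y\in M$. We also have
\[
(V_1+V_2,L_0)\subseteq V_1,\quad (V_1+V_2,L_1)\subseteq V_3,\quad
(V_3,L_0)\subseteq V_3,\quad (V_3,L_1)=V_2 .
\]
Hence $I=VR=RV$ is an ideal of $R$. Moreover, $W=V_1^\N\cup V_2^\N\cup V_3^\N$ consists of nilpotent elements of $R^\N$, and contains one of $ab\pm ba$ whenever $a,b\in W$. Its span is $V^\N$.

Let $R$ satisfy a nonzero identity of degree $d$. By the theorems of Posner and Engel, every product of $d$ elements of $V^\N$ vanishes in every prime quotient of $R^\N$. So Lemma~\ref{crit} applies to $X=\{v_1\cdots v_d:v_i\in V\}$. This set generates the ideal $V^dR=I^d$. Thus $I^d$ is bounded, and therefore so is $I$.

Finally, $R/I$ is generated by the image of $L_0$, which is central, and at most one further element, since $\dim L_1/M\le1$. So $R/I$ is commutative, and $C\subseteq I$ is bounded.

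\subsection*{$(3)\Rightarrow(2)$}
We have seen that $R$ is PI. Fix a power $q$ of $p$ with $c^q=0$ for all $c\in C$. Since $(L_0,L_0)\subseteq C$, this space is $p$-nilpotent. If $y\in(L_1,L_0)$, then $y\in C$ and $(y,y)=2y^2$ is nilpotent, so $y\in M$.

Let $H=L_0/(L_0\cap C)$, an abelian restricted Lie algebra. By PBW, $u(L_0)$ is a subalgebra of $R$. Let $\pi$ be its projection onto the commutative algebra $u(H)$, and define
\[
\beta\colon L_1\times L_1\to H,\qquad \beta(y,z)=\pi\bigl((y,z)\bigr)^q .
\]
This map is symmetric and biadditive, and $\beta(\lambda y,z)=\lambda^q\beta(y,z)$ for $\lambda\in\F$. Also, $\beta(y,z)=0$ if and only if $(y,z)^q\in C$.

Since $(y,z)\equiv2yz \pmod C$, the element $(y,z)^2-(y,y)(z,z)$ lies in $C\cap u(L_0)$. Raising it to the power $q$ and applying $\pi$ gives
\begin{equation}\tag{$**$}\label{quad}
\beta(y,z)^2=\beta(y,y)\,\beta(z,z)
\end{equation}
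in $u(H)$. As $p>2$, PBW shows that the multiplication map $\operatorname{Sym}^2H\to u(H)$ is injective. So \eqref{quad} holds in the polynomial ring $\operatorname{Sym}H$, where the values of $\beta$ are linear forms. In particular,
\[
M':=\{y\in L_1:\beta(y,y)=0\}=\{y\in L_1:\beta(y,L_1)=0\}
\]
is a subspace. It lies in $M$, since $(y,y)^{q^2}=0$ for $y\in M'$.

Let $z\in L_1\setminus M'$ and $y\in L_1$. By \eqref{quad}, the nonzero linear form $\beta(z,z)$ divides $\beta(y,z)^2$, and hence $\beta(y,z)$. Since $\F$ is perfect, $\beta(y,z)=\lambda^q\beta(z,z)$ for some $\lambda\in\F$. Then $\beta(y-\lambda z,z)=0$, and \eqref{quad} gives $y-\lambda z\in M'$. Therefore
\[
\dim L_1/M\le\dim L_1/M'\le1 .
\]

It remains to bound $(M,L_1)$. If $M=M'$, put $w=0$. Otherwise, by the definition of $M$, there is a $w\in M\setminus M'$ with $(w,w)$ nilpotent, and $M=L_1=M'+\F w$. In both cases
\[
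(M,L_1)=(M',L_1)+\F\,(w,w).
\]
Choose a power $q'\ge q$ of $p$ with $(w,w)^{q'}=0$. Then $(M,L_1)$ is spanned by elements whose $q'$th powers lie in $C$. Since $R/C$ is commutative, every $v\in(M,L_1)$ satisfies $v^{q'}\in C$, and so $v^{qq'}=0$. \qed

\begin{remark}
Perfectness was used only to choose $\lambda$, and it cannot be dropped \cite[\S4]{U13}. The proof of $(2)\Rightarrow(3)$ uses only that $R$ is a PI-algebra generated by the image of $L$. So the conditions on $L$ in (2) force the commutator ideal of every PI quotient of $u(L)$ to be nil of bounded index, even when $u(L)$ itself is not PI.
\end{remark}

\end{document}
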